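\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{c_{\R}}
\newcommand{\cC}{c_{\C}}
\newcommand{\dH}{\delta_{\mathrm{H}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal stability of fractional HUPs]
{Optimal stability of the fractional Heisenberg Uncertainty Principles beyond the spectral gap}
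\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Lam, Lu and Nguyen proved stability estimates for two families of fractional Heisenberg Uncertainty Principles, with a constant equal to the smaller of a radial and an angular spectral gap. We show that for real-valued functions the radial gap can always be improved, and we find the optimal constant for all admissible orders and all dimensions $N\ge2$. The gap is multiplied by a number between $\frac97$ and $\frac{e}{e-1}$, the root of an explicit transcendental equation. For complex-valued functions we strengthen the inequalities by a covariance term and prove their sharp stability. There the radial gap is multiplied by $\big(1-(\frac{\gamma}{\gamma+1})^{\gamma+1}\big)^{-1}$, where $\gamma\ge1$ is an explicit function of the order and the dimension. In both cases we characterize all the functions giving equality. The results extend to the whole $L^2$-Caffarelli--Kohn--Nirenberg family.
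\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The $L^2$-Caffarelli--Kohn--Nirenberg inequalities and their stability}

Let $N\ge2$ and $a,b\in\R$ with $a\ne b+1$. For $v\in C_0^\infty(\R^N\setminus\{0\})$ put
\[
A(v)=\int_{\R^N}\frac{|\nabla v|^2}{|\xi|^{2b}}\,d\xi,\qquad
B(v)=\int_{\R^N}\frac{|v|^2}{|\xi|^{2a}}\,d\xi,\qquad
M(v)=\int_{\R^N}\frac{|v|^2}{|\xi|^{a+b+1}}\,d\xi,
\]
and let $\mathcal D$ be the completion of these functions in the norm $(A+B)^{1/2}$. We use the parameters
\begin{equation}\label{param}
\begin{gathered}
\sigma=1+b-a,\qquad \ell=|N-2-2b|,\qquad C=\frac{\ell+|\sigma|}{2},\qquad \gamma=1+\frac{\ell}{|\sigma|}\ge1,\\
\kappa_k=\frac{\sqrt{\ell^2+4k(N+k-2)}-\ell}{2}\qquad(k\ge0).
\end{gathered}
\end{equation}
The sharp $L^2$-Caffarelli--Kohn--Nirenberg (CKN) inequality \cite{CKN,CC09,CFL21} states that
\[
\delta(v):=\sqrt{A(v)B(v)}-C\,M(v)\ge0 .
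\]
Its optimizers are the multiples of the functions
\begin{equation}\label{Phi}
\Phi_\lambda=|\xi|^{\beta}e^{-\lambda\rho},\qquad
\rho=\frac{|\xi|^\sigma}{|\sigma|},\qquad
\beta=\frac{\ell\sgn\sigma-(N-2-2b)}{2},
\end{equation}
with $\lambda>0$. The case $(a,b)=(-1,0)$ is the Heisenberg Uncertainty Principle (HUP). Its stability, in the sense of Bianchi and Egnell \cite{BE91}, was proved by McCurdy and Venkatraman \cite{MV21}, with explicit constants by Fathi \cite{Fat21}, and with the sharp constant by Cazacu, Flynn, Lam and Lu \cite{CFLL24}. The general case is due to Do, Lam, Lu and Nguyen.

\begin{theorema}[{\cite[Theorem 1.1]{DLLN}}]\label{TA}
For real-valued $v$,
\[
\delta(v)\ge\min\{|\sigma|,\kappa_1\}\inf_{\alpha\in\R,\ \lambda>0}M(v-\alpha\Phi_\lambda).
\]
\end{theorema}

\subsection{Fractional Heisenberg Uncertainty Principles}

In \cite{DLLNf}, the same authors obtained fractional HUPs by applying these results to $v=\widehat u$. Take
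\begin{equation}\label{range}
(a,b)=(-s,-\tau),\qquad \tau\ge0,\qquad s>-\tfrac N2,\qquad \sigma=1+s-\tau\ne0 .
\end{equation}
With the unitary Fourier transform, $\delta(\widehat u)$ equals
\[
\dH(u):=\big\|(-\Delta)^{s/2}u\big\|_2\,\big\|(-\Delta)^{\tau/2}(xu)\big\|_2-C\|u\|_*^2,
\qquad \|u\|_*:=\big\|(-\Delta)^{\frac{s+\tau-1}{4}}u\big\|_2 .
\]
The two families of \cite{DLLNf} are $\tau=0$ and $\tau=1$, for which the second factor is $\||x|u\|_2$ and $\||x|\nabla u\|_2$, respectively. The classical HUP is $(s,\tau)=(1,0)$. The second order HUP, whose sharp stability was established in \cite{DoLL,HY25}, is $(s,\tau)=(2,1)$.

Let $X=\{u:\widehat u\in\mathcal D\}$. This space contains $C_0^\infty(\R^N)$ as a dense subspace. We identify its elements with their Fourier transforms, so that $u$ is real-valued when $\widehat u(-\xi)=\overline{\widehat u(\xi)}$. Set
\[
E=\{u:\widehat u=\alpha\Phi_\lambda,\ \alpha\in\C,\ \lambda>0\},\qquad d(u,E)=\inf_{w\in E}\|u-w\|_* .
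\]

\begin{theorema}[{\cite[Theorems 1.1--1.3]{DLLNf}}]\label{TB}
Assume \eqref{range} with $\tau\in\{0,1\}$. For all $u\in C_0^\infty(\R^N)$,
\[
\dH(u)\ge\min\{|\sigma|,\kappa_1\}\,d^2(u,E).
\]
\end{theorema}

The numbers $|\sigma|$ and $\kappa_1$ are the first radial and the first non-radial eigenvalue of an operator of Laguerre type. They play different roles. The radial eigenfunction is tangent to the curve $\lambda\mapsto\Phi_\lambda$, so the infimum over $\lambda$ absorbs it, as observed in \cite[Remark 4.1]{DLLNf}. This suggests that $|\sigma|$ can be improved, perhaps up to the next radial eigenvalue $2|\sigma|$. We show that the optimal value lies strictly between the two, and we determine it.

We write $u=\sum_{k\ge0}u_k$, where $u_k$ is the component of $u$ along the spherical harmonics of degree $k$. The elements of $E$ are radial, so
\begin{equation}\label{split}
d^2(u,E)=d^2(u_0,E)+\sum_{k\ge1}\|u_k\|_*^2 .
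\end{equation}

\subsection{The optimal constant for real-valued functions}

For $0\le t\le1$ and $1<c<2$ define
\begin{equation}\label{pn}
p_n(t)=\frac{(\gamma)_n}{n!}\,t^n(1-t)^\gamma,\qquad
O_c(t)=1+\sum_{n\text{ odd}}\frac{c}{n-c}\,p_n(t),
\end{equation}
where $(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$. Let $\cR=\cR(\gamma)$ be the unique $c\in(1,2)$ for which
\begin{equation}\label{defcR}
\min_{0\le t\le1}O_c(t)=0,
\end{equation}
and let $t_*$ be the minimum point. We also set
\begin{equation}\label{defcC}
m=\Big(\frac{\gamma}{\gamma+1}\Big)^{\gamma+1},\qquad \cC=\cC(\gamma)=\frac1{1-m}.
\end{equation}
Lemma \ref{LcR} shows that $\cR$ and $t_*$ are well defined and that
\begin{equation}\label{bounds}
\frac97<\cR<\cC<\frac e{e-1},\qquad
\frac{\gamma t_*}{1-t_*}=\frac{\cR}2\left(1+\Big(\frac{1-t_*}{1+t_*}\Big)^\gamma\right).
\end{equation}
For orientation, $\cC(1)=\frac43$ and, numerically, $\cR(1)\approx1.312$. With $L_n^{\gamma-1}$ the Laguerre polynomials, we introduce the profiles
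\begin{equation}\label{Psi}
\Psi_\lambda=\Phi_\lambda\sum_{n\text{ odd}}\frac{t_*^{\,n/2}}{\cR-n}\,L_n^{\gamma-1}(2\lambda\rho),\qquad\lambda>0.
\end{equation}

\begin{theorem}\label{Treal}
Let $N\ge2$ and assume \eqref{range}. If $u\in X$ is real-valued, or more generally if $u_0$ is real-valued, then
\begin{equation}\label{real}
\dH(u)\ge|\sigma|\,\cR(\gamma)\,d^2(u_0,E)+\sum_{k\ge1}\kappa_k\|u_k\|_*^2 .
\end{equation}
Equality holds if and only if there is $\lambda>0$ such that $\widehat u_0$ is a real multiple of $\Phi_\lambda$ or of $\Psi_\lambda$, and
\begin{equation}\label{nonrad}
\widehat u_k=\rho^{\kappa_k/|\sigma|}\,\Phi_\lambda\,Y_k(\xi/|\xi|)\qquad\text{for all }k\ge1,
\end{equation}
with spherical harmonics $Y_k$ of degree $k$. No constant in \eqref{real} can be increased, even if the other terms are dropped. In particular, for real-valued $u$,
\begin{equation}\label{real2}
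\dH(u)\ge\min\{|\sigma|\,\cR(\gamma),\,\kappa_1\}\,d^2(u,E),
\end{equation}
and this constant is sharp and attained in $X$.
\end{theorem}

The deficit and the distance in \eqref{real2} are those of Theorem \ref{TB}. The constant is strictly larger whenever $|\sigma|<\kappa_1$. For the two families of \cite{DLLNf} it reads as follows.

\begin{corollary}\label{Cfam}
Let $N\ge2$ and $s>-\frac N2$. For real-valued $u\in C_0^\infty(\R^N)$, the best constant in Theorem \ref{TB} is
\begin{align*}
&\min\Big\{|1+s|\;\cR\Big(1+\frac{N-2}{|1+s|}\Big),\ 1\Big\}&&\text{if }\tau=0,\ s\ne-1,\\
&\min\Big\{|s|\;\cR\Big(1+\frac{N}{|s|}\Big),\ \frac{\sqrt{N^2+4N-4}-N}{2}\Big\}&&\text{if }\tau=1,\ s\ne0 .
\end{align*}
\end{corollary}

For $\tau=0$ this improves the constant $1+s$ of \cite[Theorem 1.1]{DLLNf} on the whole interval $-1<s<0$. By \eqref{bounds}, the value $1$ persists for all $s\ge-\frac29$.

When $\kappa_1\le|\sigma|$, the coefficient of $d^2(u,E)$ cannot be raised. In that range, \eqref{real} adds to Theorem \ref{TB} the remainder
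\[
(|\sigma|\cR-\kappa_1)\,d^2(u_0,E)+\sum_{k\ge2}(\kappa_k-\kappa_1)\|u_k\|_*^2,
\]
with optimal constants. This is new for the classical and the second order HUP as well. On real radial functions their sharp stability constants are $2\cR(\frac N2)$ and $2\cR(\frac N2+1)$, whereas the spectral gap gives $2$.

\subsection{Complex-valued functions and the covariance term}

For complex-valued $u$, the constant of Theorem \ref{TB} is sharp; see Remark \ref{Rcomplex}. In this class we improve the uncertainty principle itself. Following Robertson \cite{Rob30} and Schr\"odinger \cite{Sch30}, we subtract the square of the covariance
\[
\mathcal K(u)=\im\int_{\R^N}(x\cdot\nabla u)\;\overline{(-\Delta)^{\frac{s+\tau-1}{2}}u}\,dx,
\]
understood through Plancherel's identity. This gives the smaller deficit
\[
\dH^\sharp(u)=\Big(\big\|(-\Delta)^{s/2}u\big\|_2^2\,\big\|(-\Delta)^{\tau/2}(xu)\big\|_2^2-\mathcal K(u)^2\Big)^{1/2}-C\|u\|_*^2\ \le\ \dH(u).
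\]
Its zero set is $E^\sharp=\{u:\widehat u=\alpha\Phi_\lambda,\ \alpha,\lambda\in\C,\ \re\lambda>0\}$.

\begin{theorem}\label{Tcomplex}
Let $N\ge2$ and assume \eqref{range}. For every $u\in X$,
\begin{equation}\label{complex}
\dH^\sharp(u)\ge\frac{|\sigma|}{1-\big(\frac{\gamma}{\gamma+1}\big)^{\gamma+1}}\;d^2(u_0,E^\sharp)+\sum_{k\ge1}\kappa_k\|u_k\|_*^2 .
\end{equation}
Equality holds if and only if, for some $\lambda$ with $\re\lambda>0$, \eqref{nonrad} holds and $\widehat u_0$ is a multiple of $\Phi_\lambda$ or of $(\gamma-2\rho\re\lambda)\Phi_\lambda$. No constant can be increased, even if the other terms are dropped. In particular, the best constant in $\dH^\sharp(u)\ge c\,d^2(u,E^\sharp)$ is $\min\{|\sigma|\cC(\gamma),\kappa_1\}$.
\end{theorem}

For example, when $N=2$ and $\tau=0$, this best constant is $\min\{\frac43(1+s),1\}$ for all $s>-1$.

Both theorems are proved on the Fourier side, where $a$ and $b$ may be arbitrary.

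\begin{theorem}\label{TCKN}
Let $N\ge2$ and $a\ne b+1$. For real-valued $v\in\mathcal D$,
\[
\delta(v)\ge\min\{|\sigma|\,\cR(\gamma),\,\kappa_1\}\inf_{\alpha\in\R,\ \lambda>0}M(v-\alpha\Phi_\lambda),
\]
and the constant is sharp and attained.
\end{theorem}

\subsection{Comparison with the literature}

In \cite{DLLN}, and again in \cite[Theorem B]{DLLNf}, the constant of Theorem \ref{TA} is stated to be sharp for real-valued functions. Theorem \ref{TCKN} shows that this holds exactly when $\kappa_1\le|\sigma|$, and it gives the correct value otherwise. The inequalities proved in those papers are not affected.

The chains of remainder terms in \cite{DLLNf,DDLLN} have spectral gaps as constants. On radial functions, those of \cite{DLLNf} give at most the coefficient $|\sigma|$ in front of $d^2(u,E)$. In \cite{DDLLN}, sharpness for the product form of a related second order inequality is claimed only when the angular gap is the smaller one. Wei and Wu \cite{WW26} proved that $|\sigma|$ is the sharp constant for the CKN inequality with radial derivative, whose optimizers carry an arbitrary angular coefficient. Their equality cases need two orthogonal angular coefficients, which a real radial function cannot supply. K\"onig \cite{Kon23} showed that the Bianchi--Egnell constant lies strictly below the local spectral constant. Our radial constants likewise lie below $2|\sigma|$, and here they can be computed.

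The passage to the Fourier side and the Laguerre diagonalization come from \cite{DLLN,DLLNf}; the formula for general $\tau$ is in \cite[Remark 2.1]{DLLNf}. In the Laguerre basis the optimizers are the coherent states of $SU(1,1)$; see \cite{Per86}, and \cite{BKO12} for the underlying $\mathfrak{sl}_2$ structure. The sharp inequalities for these states in \cite{Fra23} bound the concentration of the coherent state transform from above. We need instead a lower bound for its maximum, which is Proposition \ref{Pseq}. We prove it by testing against measures, a classical device for extremal problems for analytic functions \cite[Chapter 8]{Dur70}. The problem is not convex, because the relevant quadratic form has two negative directions. The main step is to construct a family of measures that handles every combination of the two.

\subsection*{Organization of the paper}

Section \ref{Sprelim} translates the deficits and distances into the language of sequences. Section \ref{Sseq} proves two sharp inequalities for sequences. Section \ref{Sproofs} deduces the main results.

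\section{Preliminaries}\label{Sprelim}

\subsection{The Fourier dictionary}\label{Sdict}

For $v\in\mathcal D$ let
\[
K(v)=\im\int_{\R^N}\frac{\overline v\;\xi\cdot\nabla v}{|\xi|^{a+b+1}}\,d\xi,\qquad
\delta^\sharp(v)=\sqrt{A(v)B(v)-K(v)^2}-C\,M(v).
\]
By the Cauchy--Schwarz inequality, $K^2\le AB$. Assume \eqref{range}. We have $\widehat{x_ju}=i\partial_j\widehat u$ and $\widehat{x\cdot\nabla u}=-N\widehat u-\xi\cdot\nabla\widehat u$, so Plancherel's identity gives
\begin{gather*}
A(\widehat u)=\|(-\Delta)^{\tau/2}(xu)\|_2^2,\qquad B(\widehat u)=\|(-\Delta)^{s/2}u\|_2^2,\\
M(\widehat u)=\|u\|_*^2,\qquad K(\widehat u)=-\mathcal K(u).
\end{gather*}
Thus $\dH(u)=\delta(\widehat u)$ and $\dH^\sharp(u)=\delta^\sharp(\widehat u)$. For $\tau=1$, an integration by parts gives $\sum_j\|\nabla(x_ju)\|_2^2=\||x|\nabla u\|_2^2$. The Fourier transform commutes with $u\mapsto u_k$, and $u_0$ is real-valued if and only if $\widehat u_0$ is.

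Since $N+2\tau\ge2$, there are cut-offs $\chi$ that vanish near the origin, equal $1$ outside an arbitrarily small ball, and make $\int|\nabla\chi|^2|\xi|^{2\tau}d\xi$ arbitrarily small. As $2s>-N$, the Schwartz class therefore embeds continuously and densely in $X$. Hence $C_0^\infty(\R^N)$ is dense in $X$, and best constants are the same on both spaces. The same is true for the real-valued subspaces.

\subsection{Spherical harmonics and Laguerre functions}

From now on $a\ne b+1$ are arbitrary. Let $\{\phi_{k,i}\}$ be a real orthonormal basis of spherical harmonics, and write
\[
v(\xi)=|\xi|^{-\frac{N-2-2b}{2}}\sum_{k,i}\psi_{k,i}(\rho)\,\phi_{k,i}(\xi/|\xi|),\qquad \nu_k=\frac{\ell+2\kappa_k}{|\sigma|}.
\]
Note that $\nu_0=\gamma-1$. Let $e_{k,n}$ be the positive multiple of $\rho^{\nu_k/2}e^{-\rho}L_n^{\nu_k}(2\rho)$ with norm one in $L^2(0,\infty)$, and let $f_{k,i,n}=\int_0^\infty\psi_{k,i}\,e_{k,n}\,d\rho$. The following identity is a form of \cite[Remark 4.1]{DLLNf}.

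\begin{lemma}\label{Ldiag}
For $v\in\mathcal D$ one has $M(v)=\sum|f_{k,i,n}|^2$ and
\begin{equation}\label{diag}
\frac{A(v)+B(v)}2-C\,M(v)=\sum_{k,i,n}\big(|\sigma|n+\kappa_k\big)|f_{k,i,n}|^2 .
\end{equation}
Every family of coefficients for which these two sums converge comes from some $v\in\mathcal D$.
\end{lemma}

\begin{proof}
With $r=|\xi|$ we have $r\partial_r=\sigma\rho\,\partial_\rho$. For $v\in C_0^\infty(\R^N\setminus\{0\})$, and then on $\mathcal D$ by density, the change of variable gives
\begin{equation}\label{forms}
\begin{gathered}
M=\sum_{k,i}\int_0^\infty|\psi_{k,i}|^2d\rho,\qquad
A=|\sigma|\sum_{k,i}\int_0^\infty\Big(\rho|\psi_{k,i}'|^2+\frac{\nu_k^2}{4\rho}|\psi_{k,i}|^2\Big)d\rho,\\
B=|\sigma|\sum_{k,i}\int_0^\infty\rho|\psi_{k,i}|^2d\rho,\qquad
K=\sigma\sum_{k,i}\im\int_0^\infty\rho\,\overline{\psi_{k,i}}\,\psi_{k,i}'\,d\rho .
\end{gathered}
\end{equation}
The cross term in $A$ is a multiple of $\int(|\psi_{k,i}|^2)'d\rho=0$.

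By \cite[Chapter V]{Szego}, the $e_{k,n}$, $n\ge0$, form an orthonormal basis of $L^2(0,\infty)$ and solve
\[
-(\rho e')'+\Big(\frac{\nu_k^2}{4\rho}+\rho\Big)e=(2n+\nu_k+1)e .
\]
They are limits of functions in $C_0^\infty(0,\infty)$ in the norm of the associated quadratic form; when $\nu_k=0$ one uses a logarithmic cut-off at the origin. They therefore diagonalize the closure of this form. Finally, $\frac{|\sigma|}2(2n+\nu_k+1)=|\sigma|n+\kappa_k+C$.
\end{proof}

\subsection{The optimizers as coherent states}

Let $\D$ be the open unit disc, and let $\mathcal S$ be the space of complex sequences $f=(f_n)_{n\ge0}$ with $\sum n|f_n|^2<\infty$. For $z\in\D$ and $f\in\mathcal S$ put
\[
g_n(z)=(1-|z|^2)^{\gamma/2}\sqrt{\frac{(\gamma)_n}{n!}}\;z^n,\qquad h_f(z)=\sum_{n\ge0}f_n\,g_n(z).
\]
Then $|g_n(z)|^2=p_n(|z|^2)$ and $\sum_n|g_n(z)|^2=1$.

\begin{lemma}\label{Ldist}
Let $v\in\mathcal D$ be radial, with coefficients $f_n=f_{0,1,n}$. Then
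\begin{align*}
\inf_{\alpha\in\C,\ \lambda>0}M(v-\alpha\Phi_\lambda)&=\sum|f_n|^2-\sup_{(-1,1)}|h_f|^2,\\
\inf_{\alpha\in\C,\ \re\lambda>0}M(v-\alpha\Phi_\lambda)&=\sum|f_n|^2-\sup_{\D}|h_f|^2 .
\end{align*}
\end{lemma}

\begin{proof}
The function $\Phi_\lambda$ corresponds to a multiple of $\psi=\rho^{\nu_0/2}e^{-\lambda\rho}$. Write $\lambda=\frac{1+z}{1-z}$. The generating function of the Laguerre polynomials is
\[
e^{-\rho}\sum_{n\ge0}L_n^{\gamma-1}(2\rho)z^n=(1-z)^{-\gamma}e^{-\lambda\rho},
\]
and the squared norm of $\rho^{\nu_0/2}e^{-\rho}L_n^{\gamma-1}(2\rho)$ is $2^{-\gamma}\Gamma(\gamma)(\gamma)_n/n!$. So the coefficients of $\Phi_\lambda$ are proportional to the unit vector $(g_n(z))_n$. Minimizing in $\alpha$ gives $\sum|f_n|^2-|h_f(\bar z)|^2$. The map $z\mapsto\lambda$ sends $(-1,1)$ onto $(0,\infty)$ and $\D$ onto the right half-plane.
\end{proof}

\section{Two sharp inequalities for sequences}\label{Sseq}

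Fix $\gamma\ge1$. Let $\mathbf e_0=(1,0,0,\dots)$, $\mathbf e_1=(0,1,0,\dots)$ and $z_*=\sqrt{t_*}$. Define $f^*\in\mathcal S$ by
\[
f^*_n=\frac{g_n(z_*)}{\cR-n}\quad(n\text{ odd}),\qquad f_n^*=0\quad(n\text{ even}).
\]

\begin{proposition}\label{Pseq}
\begin{enumerate}
\item For every $f\in\mathcal S$,
\[
\sum n|f_n|^2\ge\cC\Big(\sum|f_n|^2-\sup_\D|h_f|^2\Big),
\]
with equality if and only if $f$ is a multiple of $\mathbf e_0$ or of $\mathbf e_1$.
\item For every real $f\in\mathcal S$,
\[
\sum nf_n^2\ge\cR\Big(\sum f_n^2-\sup_{(-1,1)}h_f^2\Big),
\]
with equality if and only if $f$ is a multiple of $\mathbf e_0$ or of $f^*$.
\end{enumerate}
\end{proposition}

\subsection{The weights $p_n$ and the constant $\cR$}

For $0<t<1$ set
\[
y(t)=\frac{\gamma t}{1-t},\qquad
P(t)=\sum_{n\text{ odd}}p_n(t)=\frac12\left(1-\Big(\frac{1-t}{1+t}\Big)^\gamma\right),\qquad \bar t=\frac1{\gamma+1}.
\]
Then $\sum p_n=1$, $\sum np_n=y$ and $tp_n'=(n-y)p_n$. In particular $y(\bar t)=1$, and
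\begin{equation}\label{atbar}
\max p_1=p_1(\bar t)=m,\qquad p_2(\bar t)=\frac m2,\qquad\sum_{n\ge3}np_n(\bar t)=1-2m .
\end{equation}
The function $(1+1/\gamma)^{\gamma+1}$ is decreasing, and $(1+1/\gamma)^\gamma<e<(1+1/\gamma)^{\gamma+1/2}$. Hence
\begin{equation}\label{mbounds}
\frac14\le m<\frac1e<p_0(\bar t),\qquad
m<\frac{\sqrt{\gamma(\gamma+1)}}{e(\gamma+1)}\le\frac{\gamma+\frac12}{e(\gamma+1)}<\frac{3\gamma+2}{8(\gamma+1)} .
\end{equation}
For $1<c<2$ we define
\begin{equation}\label{F}
F_c(t)=1+\sum_{n\ge0}\frac c{n-c}p_n(t)=\sum_{n\ge1}\frac n{n-c}p_n(t)=\frac{p_1(t)}{c-1}\big(T_c(t)-1\big),
\end{equation}
where
\[
T_c(t)=\sum_{n\ge2}\frac{n(c-1)}{n-c}\,\frac{p_n(t)}{p_1(t)} .
\]
The function $T_c(t)/t$ is a power series in $t$ with positive coefficients, each increasing in $c$. From $tp_n'=(n-y)p_n$ we get
\begin{equation}\label{ode}
tF_c'=y+(c-y)F_c,\qquad tO_c'=y-c(1-P)+(c-y)O_c .
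\end{equation}

\begin{lemma}\label{LT}
If $1<c\le\cC$, then $T_c(\frac35\bar t)<1$ and $T_c(\bar t)\le1+\frac\gamma{\gamma+2}$.
\end{lemma}

\begin{proof}
We have $\frac{\cC-1}{n-\cC}=\frac{m}{n-1-nm}$, and $n-1-nm\ge2-3m$ for $n\ge3$. So, for $0<q\le1$, \eqref{atbar} gives
\[
T_c(q\bar t)\le\sum_{n\ge2}\frac{np_n(\bar t)\,q^{n-1}}{n-1-nm}\le\frac m{1-2m}\,q+\frac{1-2m}{2-3m}\,q^2 .
\]
By \eqref{mbounds}, $\frac m{1-2m}<\frac1{e-2}<\frac75$ and $\frac{1-2m}{2-3m}\le\frac25$. For $q=\frac35$ the bound is thus at most $\frac{123}{125}$. The last inequality in \eqref{mbounds} gives $\frac m{1-2m}\le\frac{3\gamma+2}{2\gamma+4}$. For $q=1$ the bound is therefore at most $\frac{3\gamma+2}{2\gamma+4}+\frac12=1+\frac\gamma{\gamma+2}$.
\end{proof}

\begin{lemma}\label{LcR}
Equation \eqref{defcR} has a unique solution $\cR\in(1,2)$. The minimum point $t_*$ is unique, $0<t_*<\bar t$, and \eqref{bounds} holds.
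\end{lemma}

\begin{proof}
The series for $O_c$ converges uniformly in $t$, locally uniformly in $c$, because $\frac c{n-c}\to0$ and $\sum p_n\le1$. So $O_c(t)$ is continuous on $(1,2)\times[0,1]$. It equals $1$ at $t=0$ and $t=1$, and it is strictly increasing in $c$ for $0<t<1$.

For $c=\cC$ and $0<t<1$ we have $O_c>1-p_1/m\ge0$. For $c=\frac97$, \eqref{atbar} and \eqref{mbounds} give
\[
O_c(\bar t)<1-\frac92m+\frac34\cdot\frac{1-2m}3=\frac54-5m\le0 .
\]
Hence $\cR$ exists, is unique, and lies in $(\frac97,\cC)$. Also $\cC<\frac{e}{e-1}$, since $m<\frac1e$.

At a minimum point, $O_{\cR}=O_{\cR}'=0$, so $y=\cR(1-P)$ by \eqref{ode}. This is the equation in \eqref{bounds}. It has only one solution, because $y$ and $P$ are increasing. Finally $\cR(1-P(\bar t))<\cC(1-m)=y(\bar t)$, so $t_*<\bar t$.
\end{proof}

\subsection{A duality identity}\label{Sdual}

Fix $c\in(1,2)$, and let $\Omega$ be $\D$ or $(-1,1)$. The inequalities of Proposition \ref{Pseq} have the form
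\[
Q(f):=\sum_{n\ge0}(n-c)|f_n|^2+cH^2\ge0,\qquad H:=\sup_\Omega|h_f| .
\]
For a complex measure $\mu$ with compact support in $\Omega$ and total variation $\|\mu\|$, set
\[
\mu_n=\int g_n\,d\mu,\qquad J(\mu)=\|\mu\|^2+\sum_{n\ge0}\frac c{n-c}|\mu_n|^2 .
\]

\begin{lemma}\label{Ldual}
Let $f\in\mathcal S$ with $f_0,f_1\ge0$. Suppose that $\mu_0=cf_0$, $\mu_1=(c-1)f_1$ and $J(\mu)\le0$. Then $Q(f)\ge0$. If $Q(f)=0$, then $J(\mu)=0$, $f_n=\overline{\mu_n}/(c-n)$ for all $n\ge0$, and $|h_f|=H$ on the support of $\mu$.
\end{lemma}

\begin{proof}
We have $\int h_f\,d\mu=\sum f_n\mu_n$ and
\[
f_0\mu_0+f_1\mu_1=\frac{\mu_0^2}c+\frac{\mu_1^2}{c-1}=cf_0^2+(c-1)f_1^2 .
\]
Expanding the squares, we obtain
\begin{align*}
Q(f)={}&\sum_{n\ge2}(n-c)\Big|f_n+\frac{\overline{\mu_n}}{n-c}\Big|^2+c\Big(H-\frac{\|\mu\|}c\Big)^2\\
&+2\Big(H\|\mu\|-\re\int h_f\,d\mu\Big)-\frac{J(\mu)}c .
\end{align*}
All four terms are nonnegative, and both assertions follow.
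\end{proof}

If $f_0=f_1=0$, then $Q(f)>0$ unless $f=0$. Otherwise we may assume $f_0,f_1\ge0$. Indeed, $Q$ is invariant under $f_n\mapsto\omega_1\omega_2^{\,n}f_n$, where $|\omega_1|=|\omega_2|=1$ in part (1) and $\omega_1,\omega_2=\pm1$ in part (2). These maps also preserve the claimed equality cases. Since $J$ is homogeneous, the inequality $Q\ge0$ reduces to the following task:
\begin{quote}
\emph{For every ray in the closed first quadrant, find $\mu$ with $J(\mu)\le0$ such that $(\mu_0,\mu_1)$ is a nonzero point of that ray.}
\end{quote}
We write $[z]$ for the unit mass at $z$. For $0\le z<1$ and $\mu=[z]$,
\begin{equation}\label{dirac}
J(\mu)=F_c(z^2),\qquad \mu_0>0,\qquad \mu_1/\mu_0=\sqrt\gamma\,z .
\end{equation}

\subsection{The complex case}

\begin{proof}[Proof of Proposition \ref{Pseq}(1)]
Take $c=\cC$ and $\Omega=\D$, so that $\frac c{n-c}=\frac1{n-1-nm}$. By \eqref{F}, \eqref{dirac} and Lemma \ref{LT}, point masses cover the rays with $(\mu_1/\mu_0)^2\le\frac35\gamma\bar t$. They have $J<0$, except for $[0]$, where $J=0$.

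For the other rays, let $0\le\zeta\le\frac13$, $q=1-\zeta$ and $\alpha=\sqrt{\zeta/6}$. On the circle $z=\sqrt{q\bar t}\,e^{i\vartheta}$ consider the measure
\[
d\mu=e^{-i\vartheta}\big(1+3\alpha e^{i\vartheta}+\alpha e^{-i\vartheta}\big)^2\,\frac{d\vartheta}{2\pi}.
\]
By Parseval's identity, $\|\mu\|=1+10\alpha^2=1+\frac53\zeta$. The integrals $\int e^{in\vartheta}d\mu$ for $n=0,1,2,3$ are $6\alpha$, $1+\zeta$, $2\alpha$, $\alpha^2$, and they vanish for $n\ge4$. Moreover $p_n(q\bar t)=Wq^np_n(\bar t)$, where
\[
W=(1+\zeta/\gamma)^\gamma\ge1+\zeta .
\]
Using \eqref{atbar}, we find $J(\mu)=(1+\frac53\zeta)^2-WS$ with
\[
S=6p_0(\bar t)\,\zeta+q(1+\zeta)^2-\frac{m}{3(1-2m)}\,q^2\zeta-\frac{p_3(\bar t)}{2-3m}\cdot\frac{q^3\zeta^2}{36}.
\]
By \eqref{atbar} and \eqref{mbounds},
\[
6p_0(\bar t)>\frac{11}5,\qquad \frac m{3(1-2m)}<\frac1{3(e-2)},\qquad\frac{p_3(\bar t)}{2-3m}\le\frac{1-2m}{3(2-3m)}\le\frac2{15}.
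\]
Since $\zeta\le\frac13$ and $\frac1{3(e-2)}+\frac1{810}<\frac7{15}$, it follows that
\[
S\ge\frac{11}5\zeta+(1-\zeta)(1+\zeta)^2-\frac7{15}\zeta(1-\zeta)^2>0 .
\]
Multiplying by $W\ge1+\zeta$ and expanding,
\[
-J(\mu)\ge\zeta\Big(\frac25-\frac\zeta9-\frac{23}{15}\zeta^2-\frac{22}{15}\zeta^3\Big)\ge\frac{56}{405}\,\zeta .
\]
Both $\mu_0$ and $\mu_1$ are nonnegative, and
\[
\Big(\frac{\mu_1}{\mu_0}\Big)^2=\gamma\bar t\;\frac{(1-\zeta)(1+\zeta)^2}{6\zeta}.
\]
This equals $\infty$ at $\zeta=0$ and $\frac{16}{27}\gamma\bar t<\frac35\gamma\bar t$ at $\zeta=\frac13$. By continuity all the remaining rays are covered, and so $Q\ge0$.

Among the measures used, $J$ vanishes only for $[0]$ and for $\zeta=0$. Their sequences $(\mu_n)$ are multiples of $\mathbf e_0$ and $\mathbf e_1$, respectively. By Lemma \ref{Ldual} there are no other equality cases. Conversely, $Q(\mathbf e_0)=0$ and $Q(\mathbf e_1)=1-c+cm=0$.
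\end{proof}

\subsection{The real case}

In this subsection $c=\cR$ and $\Omega=(-1,1)$, and we drop the index $c$ from $F$, $O$ and $T$. We use measures with two atoms.

Let $t_\pm=t_*e^{\pm\eta}\in(0,1)$ and $\varepsilon\ge0$, and write $F_\pm=F(t_\pm)$, $y_\pm=y(t_\pm)$, $w_\pm=p_0(t_\pm)$. Since $O(t_*)=0$,
\[
\sum_{n\ge0}\frac c{n-c}(-1)^np_n(t_*)=\big(F(t_*)-1\big)-2\big(O(t_*)-1\big)=1+F(t_*).
\]
As $t_+t_-=t_*^2$, the measure $\mu=[\sqrt{t_-}\,]-\varepsilon[-\sqrt{t_+}\,]$ therefore satisfies
\begin{equation}\label{twopoint}
J(\mu)=F_-+\varepsilon^2F_++2\varepsilon\Big(1-\frac{1+F(t_*)}{p_0(t_*)}\sqrt{w_+w_-}\Big),\qquad \mu_1>0 .
\end{equation}

\begin{lemma}\label{Lpath}
Suppose that $F(t_*)>0$. Let $t_1\in(0,t_*)$ be the zero of $F$, and let $\eta_1=\log(t_*/t_1)$. Then $t_*e^{\eta_1}<1$. For $0<\eta<\eta_1$ and $\varepsilon=\sqrt{F_-/F_+}$, the measure in \eqref{twopoint} has $J(\mu)<0$.
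\end{lemma}

\begin{proof}
The zero $t_1$ exists and is unique by \eqref{F}, since $T$ is increasing and $T(0+)=0$. Put $\theta=1/T(t_*)<1$. By Lemmas \ref{LT} and \ref{LcR},
\begin{equation}\label{theta}
\frac\theta{1-\theta}=\frac1{T(t_*)-1}\ge\frac{\gamma+2}\gamma>(\gamma+2)\frac{t_*}{1-t_*}.
\end{equation}
In particular $\theta>t_*$. Because $T(t)/t$ is increasing, $1=T(t_1)\le e^{-\eta_1}/\theta$. Thus $t_*e^{\eta_1}<\theta e^{\eta_1}\le1$.

We claim that, for $0<\eta<\eta_1$,
\begin{equation}\label{claim}
\frac{F_+}{y_+^2}>\frac{F_-}{y_-^2},\qquad\text{that is,}\qquad\varepsilon y_+<y_- .
\end{equation}
By \eqref{F},
\[
\frac{F(t)}{y(t)^2}=\frac{(1-t)^{\gamma+2}}{\gamma(c-1)}\cdot\frac{T(t)}t\cdot\Big(1-\frac1{T(t)}\Big).
\]
The middle factor is increasing, so $T(t_+)\ge e^\eta/\theta$ and $1<T(t_-)\le e^{-\eta}/\theta$. Hence
\begin{align*}
\log\frac{F_+/y_+^2}{F_-/y_-^2}
&\ge\log\frac{1-\theta e^{-\eta}}{1-\theta e^\eta}-(\gamma+2)\log\frac{1-t_*e^{-\eta}}{1-t_*e^\eta}\\
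&=\sum_{j\ge1}\big(\theta^j-(\gamma+2)t_*^j\big)\frac{2\sinh j\eta}j .
\end{align*}
The numbers $\theta^j-(\gamma+2)t_*^j$ have a positive sum by \eqref{theta}. Since $\theta>t_*$, there is $j_0\ge1$ such that they are negative for $j<j_0$ and nonnegative for $j\ge j_0$. The weights $2\sinh(j\eta)/j$ increase with $j$. Replacing each weight by the one with index $j_0$ can thus only decrease the series, and it leaves a positive number. This proves \eqref{claim}.

With our choice of $\varepsilon$, formula \eqref{twopoint} becomes
\[
J(\mu)=2\varepsilon\sqrt{w_+w_-}\,\big(R(\eta)-R(0)\big),\qquad R(\eta):=\frac{1+\sqrt{F_+F_-}}{\sqrt{w_+w_-}} .
\]
We have $t(\log p_0)'=-y$ and, by \eqref{ode}, $t\big(\log(F/p_0)\big)'=c+y/F$. Therefore
\[
2\sqrt{w_+w_-}\,R'(\eta)=y_+-y_-+\sqrt{F_+F_-}\Big(\frac{y_+}{F_+}-\frac{y_-}{F_-}\Big)=(1+\varepsilon)\Big(y_+-\frac{y_-}\varepsilon\Big).
\]
This is negative by \eqref{claim}. So $R(\eta)<R(0)$, and $J(\mu)<0$.
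\end{proof}

\begin{proof}[Proof of Proposition \ref{Pseq}(2)]
\emph{The inequality.} We join $\mu^*=[z_*]-[-z_*]$ to $[0]$ by a continuous path of measures with $J\le0$.

Suppose first that $F(t_*)\le0$. We follow $[z_*]-\varepsilon[-z_*]$ as $\varepsilon$ goes from $1$ to $0$. Here $J=(1-\varepsilon)^2F(t_*)\le0$, by \eqref{twopoint} with $\eta=0$. We then follow $[z]$ as $z$ goes from $z_*$ to $0$.

Suppose next that $F(t_*)>0$. We follow the measures of Lemma \ref{Lpath} as $\eta$ goes from $0$ to $\eta_1$. They start at $\mu^*$ and end at $[\sqrt{t_1}\,]$. We then follow $[z]$ as $z$ goes from $\sqrt{t_1}$ to $0$.

In both cases the point masses have $J\le0$, by \eqref{F} and \eqref{dirac}. Along the path, $(\mu_0,\mu_1)$ is real and continuous, with $\mu_1>0$ except at the end. It starts on the positive vertical axis and ends at $(1,0)$. So it meets every ray of the closed first quadrant, and $Q\ge0$.

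\smallskip
\emph{Necessary conditions for equality.} On this path, $J$ vanishes only at $[0]$, at $\mu^*$, and at measures
\begin{equation}\label{bad}
\mu=[z]-\varepsilon[-z],\qquad z>0,\quad F(z^2)=0,\quad0\le\varepsilon<1,
\end{equation}
with $\varepsilon=0$ or $z=z_*$. By Lemma \ref{Ldual}, the first two lead to multiples of $\mathbf e_0$ and of $f^*$.

To exclude \eqref{bad}, consider any $\mu=[z]-\varepsilon[-z]$ and set $f_n=\mu_n/(c-n)$ and $t=z^2$. Since $zg_n'(z)g_n(z)=tp_n'(t)$, we have
\begin{equation}\label{hprime}
-c\,z\,h_f'(z)=(1-\varepsilon)\,tF'(t)+2\varepsilon\,tO'(t).
\end{equation}
For the measures \eqref{bad}, the last term vanishes. By \eqref{ode}, the right-hand side then equals $(1-\varepsilon)y(t)\ne0$. So $|h_f|$ is not maximal at $z$, and Lemma \ref{Ldual} rules out equality.

\smallskip
\emph{The sequence $f^*$ gives equality.} Let $h=h_{f^*}$, which is an odd function. We have $h(z_*)=(1-O(t_*))/c=1/c$. Also $h'(z_*)=0$, by \eqref{hprime} with $\varepsilon=1$. On $(0,1)$,
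\[
h(z)=z(1-z^2)^{\gamma/2}\Big(k_0-\sum_{j\ge1}k_jz^{2j}\Big)\qquad\text{with all }k_j>0 .
\]
The last factor is concave and decreasing. Hence the set $\{z\in(0,1):h(z)>0\}$ is an interval, on which $\log h$ is concave. It follows that $h\le h(z_*)=1/c$ on $(0,1)$.

For a lower bound on $(0,1)$, we drop the term $n=1$ and use the Cauchy--Schwarz inequality:
\[
-h(z)\le\frac1{3-c}\sum_{n\text{ odd}}g_n(z)g_n(z_*)\le\frac{\sqrt{P(z^2)P(t_*)}}{3-c}<\frac12<\frac1c .
\]
Thus $H=1/c$. Since $\sum(n-c)(f_n^*)^2=-h(z_*)=-1/c$, we conclude that $Q(f^*)=0$. Clearly $Q(\mathbf e_0)=0$ as well.
\end{proof}

\section{Proofs of Theorems \ref{Treal}, \ref{Tcomplex} and \ref{TCKN}}\label{Sproofs}

We use two symmetries of $\mathcal D$, which act on all the $\psi_{k,i}$ at once. Their effect is read off from \eqref{forms}.
\begin{itemize}
\item The dilation $\psi\mapsto\sqrt\lambda\,\psi(\lambda\,\cdot)$, $\lambda>0$, sends $(A,B,K)$ to $(\lambda A,B/\lambda,K)$.
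\item The multiplication $\psi\mapsto e^{i\eta\rho\sgn\sigma}\psi$, $\eta\in\R$, sends $(A,B,K)$ to
\[
(A+2\eta K+\eta^2B,\ B,\ K+\eta B).
\]
\end{itemize}
Both preserve $AB-K^2$, the value of $M$ on each spherical component, and the family $\{\alpha\Phi_\lambda:\re\lambda>0\}$. Dilations also preserve $AB$, reality, and the family $\{\alpha\Phi_\lambda:\lambda>0\}$.

Let $v_k$ be the component of degree $k$ of $v$, and let $f_n=f_{0,1,n}$. Lemma \ref{Ldiag} gives
\begin{equation}\label{master}
\begin{aligned}
\delta^\sharp(v)\le\delta(v)&\le\frac{A(v)+B(v)}2-C\,M(v)\\
&=|\sigma|\sum_nn|f_n|^2+\sum_{k\ge1}\kappa_kM(v_k)+|\sigma|\sum_{k\ge1}\sum_{i,n}n|f_{k,i,n}|^2 .
\end{aligned}
\end{equation}
The first inequality is an equality when $K=0$, and the second when $A=B$.

\begin{proof}[Proof of Theorems \ref{Treal} and \ref{TCKN} and of Corollary \ref{Cfam}]
Let $v\in\mathcal D\setminus\{0\}$ with $v_0$ real-valued, so that $f$ is real. After a dilation we have $A=B$, and $\delta(v)$ equals the last line of \eqref{master}. Proposition \ref{Pseq}(2) and Lemma \ref{Ldist} give
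\begin{equation}\label{realv}
\delta(v)\ge|\sigma|\cR\inf_{\alpha\in\C,\ \lambda>0}M(v_0-\alpha\Phi_\lambda)+\sum_{k\ge1}\kappa_kM(v_k).
\end{equation}
Equality forces $f$ to be a multiple of $\mathbf e_0$ or of $f^*$, and $f_{k,i,n}=0$ for all $k,n\ge1$. In terms of $v$, this says that $v_0$ is a multiple of $\Phi_1$ or of $\Psi_1$, and that the $v_k$ have the form \eqref{nonrad} with $\lambda=1$.

Conversely, for any such $v$ the last line of \eqref{master} equals the right-hand side of \eqref{realv}. Then \eqref{master} and \eqref{realv} together give equality. Undoing the dilation, we obtain the equality cases for all $\lambda>0$.

For $v=\Psi_1$, only the first term on the right of \eqref{realv} is present. It is positive, because it equals a positive multiple of $\sum n(f^*_n)^2$. For $v=\rho^{\kappa_k/|\sigma|}\Phi_1Y_k$ with $Y_k\ne0$, only the term with index $k$ is present. Hence each constant is sharp on its own.

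Since $\kappa_k\ge\kappa_1$ for $k\ge1$, and since $\alpha$ may be taken real when $v$ is real, Theorem \ref{TCKN} follows. Theorem \ref{Treal} follows from \eqref{split} and Subsection \ref{Sdict}, with $v=\widehat u$. The extremals can be chosen with $u$ real-valued: take $\widehat u=\Psi_1$, or $\widehat u=i^k\rho^{\kappa_k/|\sigma|}\Phi_1Y_k$ with real $Y_k$.

Finally, for $\tau=0$ we have $\sigma=1+s$, $\ell=N-2$ and $\kappa_k=k$. For $\tau=1$ we have $\sigma=s$ and $\ell=N$. With the density statement of Subsection \ref{Sdict}, this gives Corollary \ref{Cfam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcomplex}]
Let $v=\widehat u\ne0$. The multiplication with $\eta=-K/B$ makes $K=0$, and a dilation then makes $A=B$. Neither side of \eqref{complex} changes, and now $\delta^\sharp(v)$ equals the last line of \eqref{master}. Proposition \ref{Pseq}(1) and Lemma \ref{Ldist} give \eqref{complex}.

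As before, equality forces $f$ to be a multiple of $\mathbf e_0$ or of $\mathbf e_1$, and $f_{k,i,n}=0$ for $k,n\ge1$. By \eqref{master}, these conditions are also sufficient. The sequence $\mathbf e_1$ corresponds to $L_1^{\gamma-1}(2\rho)\Phi_1=(\gamma-2\rho)\Phi_1$. Undoing the two symmetries gives the stated equality cases. Sharpness follows by keeping a single component, as in the previous proof.
\end{proof}

\begin{remark}\label{Rcomplex}
The reality assumption in Theorem \ref{Treal} cannot be removed. Let $\widehat u$ be radial with $f=\mathbf e_0+i\varepsilon\mathbf e_1$, where $0<\varepsilon\le1$. This is the analogue of the equality cases in \cite[Theorem 1.1]{WW26}, with $1$ and $i$ in place of two orthogonal angular coefficients. For real $z$,
\[
|h_f(z)|^2=(1-z^2)^\gamma(1+\gamma\varepsilon^2z^2)\le1=|h_f(0)|^2 .
\]
So $d^2(u,E)=\varepsilon^2$, while $\dH(u)\le|\sigma|\varepsilon^2$ by \eqref{master}. For small $\varepsilon$, this function moves away from $E$ in the direction of imaginary $\lambda$, which is the direction that the covariance term in Theorem \ref{Tcomplex} accounts for.
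\end{remark}

\end{document}
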